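\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}
\DeclareMathOperator{\supp}{supp}

\title{An elementary proof of the detection boundary\\ in non-sparse high-dimensional linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bradic, Fan and Zhu showed that one coefficient of a dense Gaussian linear model can be tested at the rate $n^{-1/2}+sn^{-1}\log p$, where $s$ is the sparsity of one row of the precision matrix. They also showed that below $sn^{-1}\log p$ every test is powerless at every point of a broad class of alternatives. We give short proofs of both facts, on the same parameter spaces and with constants at least as good. The lower bound writes the alternative as a null model with hidden confounders and replaces these by observed covariates one at a time. Each replacement is controlled by Bessel's inequality, so no prior on sparse vectors is needed. The upper bound adds artificial noise to the response and projects it onto a convex set. It needs neither sample splitting nor restricted eigenvalues.
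\end{abstract}

\section{Introduction}

In genetics, economics and other fields, one often wants to test the effect of a single variable while adjusting for more covariates than there are observations. The usual guarantees assume that few of these covariates affect the response. That assumption is hard to check, and it is implausible when many small effects accumulate.

\citet{BFZ} determined what is possible without it. Consider the model
\begin{equation}\label{eq:model}
y=Z\beta+W\gamma+\varepsilon,\qquad \varepsilon\sim\Ncal(0,\sigma^2\II_n),
\end{equation}
with Gaussian design $(Z,W)\in\RR^{n\times p}$, a scalar $\beta$, and a vector $\gamma$ that is bounded in $\ell_2$ but otherwise arbitrary. If the row of the precision matrix belonging to $Z$ has at most $s$ non-zero entries, the detection boundary for $H_0:\beta=\beta_0$ is
\[
\Delta_n=n^{-1/2}+sn^{-1}\log p .
\]
Their central theorem is a strong form of the lower bound, called uniform non-testability. Within distance of order $sn^{-1}\log p$ from the null, the power of any test is asymptotically at most its level at \emph{each} alternative in a large class.

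Our goal is to prove this theorem and the matching upper bound by elementary means. Each proof has one idea.

For the lower bound, observe that a small effect of $Z$ on $y$ produces the same data as no effect together with $m\approx s/2$ weak hidden confounders. Replace one hidden confounder by a column of $W$. The centered likelihood ratios for different columns are orthogonal. By Bessel's inequality, some column therefore changes the power of a given test by little more than $p^{-1/2}$. After $m$ replacements nothing is hidden, and we have reached a point of the null.

For the upper bound, the obstacle is the correlation of $y$ with the error made in regressing $Z$ on $W$. Projecting $y$ onto the vectors that are nearly orthogonal to all sparse combinations of columns removes this correlation. It also shrinks the signal by an unknown factor. We add known Gaussian noise to $y$ before projecting. The noise is shrunk by nearly the same factor, which then cancels in a ratio.

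\subsection{Existing literature}

Lower bounds for such problems are usually proved by mixing over all supports of a given size and bounding a second moment; see \citet{ITV} and \citet{CG}. The proof of \citet{BFZ} takes this route, in six lemmas. It uses a determinant formula for the cross moment of two Gaussian likelihood ratios, evaluates a determinant of order $p+1$, and bounds a hypergeometric sum over the overlap of two supports. The last step can be shortened by comparison with a binomial law, as in \citet{VAC}, but the cross moment must still be computed. Our argument has none of these three steps. Its only integral is the second moment of a bivariate normal density ratio, whose value goes back to \citet{Pearson}. The null points at which it ends have the form constructed by \citet{BFZ}, who built on \citet{CG}. Exchanging variables one at a time is the device of \citet{Lindeberg}, also known as the hybrid argument.

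The upper bound of \citet{BFZ} uses four folds of the data, a Lasso, a thresholding step and two further constrained programs. Its analysis takes seven lemmas and relies on restricted eigenvalue bounds for random matrices. The closest later arguments are those of \citet{WS} and \citet{LWW}, who treat more general models and also obtain asymptotic normality. They correct the response so that it is nearly orthogonal to the covariates, using three independent samples and an $\ell_1$ error bound for a pilot estimator. We borrow the aim of near orthogonality, which appears earlier in \citet{ZZ}, \citet{JM} and, for dense models, \citet{ZB}. We need no splitting and no $\ell_1$ bound, and the only probability estimates we use are Gaussian and chi-squared tails.

The other ingredients of our estimator also have precedents. Adding and subtracting Gaussian noise to create independence is used by \citet{RY} and \citet{OLT}. Our denominator plays the role of the degrees-of-freedom adjustment of \citet{BZ}, and is measured by a random perturbation in the spirit of \citet{Ye}. The bound for best subset regression is the standard one; see \citet{RWY}.

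Other recent work changes the problem. \citet{BCNZ} study approximate sparsity, \citet{XH} study general linear functionals of sparse vectors, and \citet{Lu} allows both the coefficients and the precision matrix to be dense when $p\asymp n$.

\subsection{Organization of the paper}

Section \ref{sec:setup} defines the parameter spaces. Sections \ref{sec:lower} and \ref{sec:upper} state the lower and upper bounds, and Section \ref{sec:ci} combines them. Appendices \ref{app:lower}--\ref{app:upper} contain the proofs. Appendix \ref{app:const} checks that our constants cover the original ones.

\section{Problem setup}\label{sec:setup}

\subsection{Notation}

We write $W_{,j}$ for the $j$-th column of $W$, $[k]=\{1,\dots,k\}$, and $\|q\|_0$ for the number of non-zero entries of $q$. For $x,x'\in\RR^n$, let $\ip{x}{x'}=x^\top x'/n$ and $\|x\|_n^2=\ip{x}{x}$. The density of $\Ncal(0,\omega)$ is $\varphi_\omega$. Throughout, $p\ge2$ and $s\geq 1$ are integers and $\alpha\in(0,1)$.

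\subsection{Parameter spaces}

In \eqref{eq:model}, the rows of $(Z,W)$ are i.i.d.\ $\Ncal(0,\Sigma)$ and independent of $\varepsilon$. Put $\theta=(\beta,\gamma,\Sigma,\sigma)$ and $\bbeta=(\beta,\gamma^\top)^\top$. Regressing $Z$ on $W$ gives
\[
Z=W\pi+V,\qquad V\sim\Ncal(0,\sigma_V^2\II_n)\ \text{ independent of }(W,\varepsilon).
\]
The first row of $\Sigma^{-1}$ is $(1,-\pi^\top)/\sigma_V^2$, so it has $1+\|\pi\|_0$ non-zero entries.

We use the spaces of \citet{BFZ}. Fix $M>1$ and $M_1,M_2>0$, and let
\begin{align*}
\widetilde\Theta(s)&=\bigl\{\theta:\ M^{-1}\II_p\preceq\Sigma\preceq M\II_p,\ \ 0\le\sigma\le M_1,\ \ \|\bbeta\|_2\le M_2,\ \ 1+\|\pi\|_0\le s\bigr\},\\
\Theta(s)&=\bigl\{\theta\in\widetilde\Theta(s):\ \text{the rows of $W$ have covariance }\II_{p-1}\bigr\}.
\end{align*}
Their subsets with $\beta=\beta_0$ are $\widetilde\Theta(s,\beta_0)$ and $\Theta(s,\beta_0)$. On both spaces $M^{-1}\le\sigma_V^2\le M$, and on $\Theta(s)$
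\begin{equation}\label{eq:Sigma}
\Sigma=\begin{pmatrix}\|\pi\|_2^2+\sigma_V^2&\pi^\top\\ \pi&\II_{p-1}\end{pmatrix}.
\end{equation}
The lower bounds are proved on the smaller space and the upper bound on the larger one. A test is a function $\psi$ of the data with values in $[0,1]$. The class $\Psi_\alpha(\Theta_0)$ consists of the tests with $\EE_\theta\psi\le\alpha$ for all $\theta\in\Theta_0$.

\section{Lower bound}\label{sec:lower}

Fix $\zeta\in(M^{-1},1)$ and $\kappa\in(0,\zeta M_1)$. The alternative $\Theta_{\zeta,\kappa}(s/2,\beta_0+h_n)$ consists of all $\theta\in\Theta(s/2)$ with
\[
0\le\beta-\beta_0\le h_n,\qquad \|\bbeta\|_2\le\zeta M_2,\qquad (\zeta M)^{-1}\II_p\preceq\Sigma\preceq\zeta M\II_p,\qquad \kappa\le\sigma\le\zeta M_1 .
\]

\begin{theorem}[Uniform non-testability]\label{thm:lower}
Let $sn^{-1}\log p\le1/4$ and $2\le s\le p^c$ for a constant $c<1/2$. Let $0\le h_n\le\rho_*sn^{-1}\log p$, where
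\begin{equation}\label{eq:rho}
\rho_*=\min\left\{\frac{1-2c}{8(1+M\kappa^{-2})},\ \ \frac{4(\zeta^{-1}-1)^2}{M^3},\ \ \frac{2(1-\zeta)^2M_2^2}{M}\right\}.
\end{equation}
Then for all $\beta_0$, all $\psi\in\Psi_\alpha(\Theta(s,\beta_0))$ and all $\theta\in\Theta_{\zeta,\kappa}(s/2,\beta_0+h_n)$,
\begin{equation}\label{eq:finite}
\EE_\theta\psi\le\alpha+2p^{-(1-2c)/4}.
\end{equation}
Moreover, for any $\beta_0$, possibly depending on $n$, for which the alternative is non-empty,
\begin{equation}\label{eq:limit}
\limsup_{n\to\infty}\ \sup_{\psi\in\Psi_\alpha(\Theta(s,\beta_0))}\ \sup_{\theta\in\Theta_{\zeta,\kappa}(s/2,\beta_0+h_n)}\EE_\theta\psi=\alpha .
\end{equation}
\end{theorem}

The uniform non-testability theorem of \citet[Section 3]{BFZ} is \eqref{eq:limit} with $h_n=\rho sn^{-1}\log p$ for an explicit constant $\rho$. Since $\rho\le\rho_*/2$ (Appendix \ref{app:const}), Theorem \ref{thm:lower} contains it.

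The term $n^{-1/2}$ comes from the classical two-point argument.

\begin{theorem}\label{thm:two}
Let $\theta\in\Theta(s)$ satisfy $\sigma\ge\kappa>0$ and
\begin{equation}\label{eq:norm}
\beta_0^2+\|\gamma\|_2^2\le M_2^2 .
\end{equation}
Then every $\psi\in\Psi_\alpha(\Theta(s,\beta_0))$ has $\EE_\theta\psi\le\alpha+|\beta-\beta_0|\sqrt{nM}/(2\kappa)$. In particular, $\EE_\theta\psi\le2\alpha$ if $|\beta-\beta_0|\le\tau_*n^{-1/2}$, where $\tau_*=2\alpha\kappa/\sqrt M$.
\end{theorem}

Condition \eqref{eq:norm} holds if $0\le\beta_0\le\beta$. By the triangle inequality, it also holds throughout $\Theta_{\zeta,\kappa}(s/2,\beta_0+h_n)$ once $h_n\le(1-\zeta)M_2$, which is all that the detection boundary requires. The parametric bound of \citet{BFZ} is stated without \eqref{eq:norm}, but its proof uses it. Appendix \ref{app:two} shows that it cannot simply be dropped.

\section{Upper bound}\label{sec:upper}

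Put
\[
B=\sqrt{M_1^2+MM_2^2},\qquad \ell=\log(20/\alpha),\qquad \delta=\sqrt{\ell/n}+12\,sn^{-1}\log p .
\]
Thus $\EE_\theta y_i^2\le B^2$ on $\widetilde\Theta(s)$. For $J\subseteq[p-1]$, let $P_J$ be the orthogonal projection onto the span of the columns $W_{,j}$, $j\in J$. Define the closed convex set
\[
K=\bigl\{x\in\RR^n:\ \|P_Jx\|_n^2\le\delta\ \text{ whenever }|J|\le2s\bigr\}.
\]

Let $\hat V=Z-W\hat\pi$, where $\hat\pi$ minimizes $\|Z-Wq\|_n$ over $\|q\|_0\le s$, with ties broken by a fixed rule. Draw $g\sim\Ncal(0,\II_n)$ independently of the data, and let $a$ be the Euclidean projection of $g+y/(3B)$ onto $K$. Set
\begin{equation}\label{eq:est}
\tilde\beta=3B\,\frac{\ip{a}{\hat V}}{\|\hat V\|_n^2\,\ip{a}{g}},
\end{equation}
with $\tilde\beta=0$ if the denominator vanishes. Finally, let $\hat\beta$ be the smallest median of $\tilde\beta$ given the data. This last step only serves to remove the randomization.

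\begin{theorem}\label{thm:upper}
Suppose that $\delta\le1/50$, and let $c_n\ge40B\sqrt M\,\delta$. Then
\begin{equation}\label{eq:cover}
\sup_{\theta\in\widetilde\Theta(s)}\PP_\theta\bigl(|\hat\beta-\beta|>c_n\bigr)\le\alpha .
\end{equation}
Consequently, for every $\beta_0$, the test $\psi_*=\mathbf 1\{|\hat\beta-\beta_0|>c_n\}$ satisfies
\[
\sup_{\theta\in\widetilde\Theta(s,\beta_0)}\EE_\theta\psi_*\le\alpha
\qquad\text{and}\qquad
\inf_{\theta\in\widetilde\Theta(s,\beta_0+3c_n)}\EE_\theta\psi_*\ge1-\alpha .
\]
\end{theorem}

The smallest permitted $c_n$ is of order $\Delta_n$. The assumptions of \citet[Section 4]{BFZ} imply $\delta\le1/50$, and their threshold is a permitted value of $c_n$ (Appendix \ref{app:const}). Theorem \ref{thm:upper} therefore gives their size and power guarantees, at their separation. It does so with a different test, and we claim nothing about their particular estimator. Like theirs, ours uses $s$, $M$, $M_1$ and $M_2$.

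\section{Connections to minimax rates and confidence intervals}\label{sec:ci}

\begin{corollary}\label{cor}
Let $n,p,s$ be as in Theorem \ref{thm:lower}, and let $c_0=\min\{\rho_*,\tau_*\}/2$. Then, uniformly in $\beta_0$ and in $\theta\in\Theta_{\zeta,\kappa}(s/2,\beta_0+c_0\Delta_n)$:
\begin{itemize}
\item[(1)] every $\psi\in\Psi_\alpha(\Theta(s,\beta_0))$ has $\EE_\theta\psi\le2\alpha+o(1)$;
\item[(2)] every confidence interval for $\beta$ with coverage $1-\alpha$ on $\Theta(s)$ has expected length at least $(1-3\alpha-o(1))c_0\Delta_n$ under $\theta$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $c_0\Delta_n\le\max\{\rho_*sn^{-1}\log p,\ \tau_*n^{-1/2}\}$, part (1) follows from Theorems \ref{thm:lower} and \ref{thm:two}. For (2), apply (1) with the null value $\beta-c_0\Delta_n$ to the test that rejects when the interval misses this value. The interval then contains both this value and $\beta$ with probability at least $1-3\alpha-o(1)$.
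\end{proof}

By \eqref{eq:cover}, $[\hat\beta-c_n,\hat\beta+c_n]$ has coverage $1-\alpha$ on $\widetilde\Theta(s)$. For $\alpha<1/3$, and under the conditions of Theorems \ref{thm:lower} and \ref{thm:upper}, $\Delta_n$ is therefore the minimax rate of testing and of interval length on both $\Theta(s)$ and $\widetilde\Theta(s)$. Part (2) applies at points with $\Sigma=\II_p$. It thus also recovers the conclusion of \citet{BFZ} that intervals cannot adapt to a sparser precision row when $s\gg\sqrt n/\log p$.

\section{Discussion}

The proof of Theorem \ref{thm:lower} explains the condition $c<1/2$: the path has about $s/2$ steps, and each costs roughly $p^{-1/2}$. The proof of Theorem \ref{thm:upper} uses the eigenvalue bounds only through $\sigma_V^2\ge M^{-1}$ and $\EE y_i^2\le B^2$, so the conditioning of $W$ plays no role. Our estimator involves a search over subsets. It is meant to establish the statistical boundary, and we make no claim of computational efficiency.

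\appendix

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\subsection{An auxiliary result}

The following lemma says that a bounded function can hardly tell a hidden confounder from a typical observed one.

\begin{lemma}\label{lem:swap}
Let $G$ and the columns of $W$ be $\Ncal(0,\II_n)$, let $V_0\sim\Ncal(0,\sigma_1^2\II_n)$ and $\varepsilon_0\sim\Ncal(0,\sigma_2^2\II_n)$, and let all these vectors be independent. Here $\sigma_1,\sigma_2>0$. For $t>0$, put $T(x)=(tx+V_0,\ tx+\varepsilon_0)$. Then every measurable $f$ with values in $[0,1]$ satisfies
\[
\sum_{j=1}^{p-1}\Bigl(\EE f\bigl(W,T(W_{,j})\bigr)-\EE f\bigl(W,T(G)\bigr)\Bigr)^2\le\Bigl(1+\frac{t^2}{\sigma_1^2}+\frac{t^2}{\sigma_2^2}\Bigr)^{n}.
\]
\end{lemma}

\begin{proof}
Let $\omega=(1+t^2/\sigma_1^2+t^2/\sigma_2^2)^{-1}$ and $r=\sqrt{1-\omega}$. Given $T(G)$, the law of $G$ is $\Ncal(rz,\omega\II_n)$, where $z\sim\Ncal(0,\II_n)$ is a linear function of $T(G)$. The pair $(W_{,j},T(W_{,j}))$ is distributed as $(G,T(G))$ and is independent of the other columns. Hence the likelihood ratio of $(W,T(W_{,j}))$ with respect to $(W,T(G))$ is
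\[
L_j=\prod_{i=1}^n\frac{\varphi_\omega(W_{ij}-rz_i)}{\varphi_1(W_{ij})}.
\]
From now on take expectations under the law of $(W,T(G))$. Given $T(G)$, the $L_j$ are independent with mean one. So the variables $L_j-1$ are orthogonal.

For real $x$ and $w$ we have $\varphi_\omega(x-rw)\varphi_1(w)=\varphi_\omega(w-rx)\varphi_1(x)$, since both sides are the standard bivariate normal density with correlation $r$. Each of the $n$ independent factors of $L_j$ therefore has second moment
\[
\iint\varphi_\omega(x-rw)\,\varphi_\omega(w-rx)\,dx\,dw=\frac1{1-r^2}=\frac1\omega ,
\]
because the map $(x,w)\mapsto(x-rw,w-rx)$ has Jacobian $1-r^2$. Thus $\EE(L_j-1)^2\le\omega^{-n}$, and Bessel's inequality gives $\sum_j\bigl(\EE[f\,(L_j-1)]\bigr)^2\le\omega^{-n}\EE f^2\le\omega^{-n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Fix $\psi$ and $\theta$ as in the theorem, and let $h=\beta-\beta_0$. If $h=0$, then $\theta$ lies in the null, so assume $h>0$. Put
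\[
m=\lceil s/2\rceil,\qquad t^2=h\sigma_V^2/m,\qquad \sigma_1^2=(1-h)\sigma_V^2,\qquad \sigma_2^2=\sigma^2-h(1-h)\sigma_V^2 .
\]
Since $h\le\rho_*/4$, the first entry of \eqref{eq:rho} gives $h(1+M\kappa^{-2})\le1/2$. Hence $\sigma_1^2\ge\sigma_V^2/2$ and $\sigma_2^2\ge\kappa^2/2$, and
\begin{equation}\label{eq:snr}
n\Bigl(\frac{t^2}{\sigma_1^2}+\frac{t^2}{\sigma_2^2}\Bigr)\le\frac{2nh}{m}(1+M\kappa^{-2})\le4\rho_*(1+M\kappa^{-2})\log p\le\Bigl(\frac12-c\Bigr)\log p .
\end{equation}

Take $W,V_0,\varepsilon_0$ as in Lemma \ref{lem:swap}, and further independent vectors $G_1,\dots,G_m\sim\Ncal(0,\II_n)$. For $J\subseteq[p-1]\setminus\supp(\pi)$ with $|J|\le m$, let $\PP_J$ be the law of the data $(y,Z,W)$ generated by
\begin{gather*}
Z=W\pi+\xi_J+V_0,\qquad y=Z\beta_0+W(\gamma+h\pi)+\xi_J+\varepsilon_0,\\
\xi_J=t\sum_{j\in J}W_{,j}+t\sum_{k=1}^{m-|J|}G_k .
\end{gather*}
Thus $|J|$ of the $m$ confounders are observed and the rest are hidden.

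\medskip\noindent\textbf{Step 1:} $\PP_\emptyset=\PP_\theta$.
Under $\theta$ we have $Z=W\pi+V$ and $y=Z\beta_0+W(\gamma+h\pi)+hV+\varepsilon$. The Gaussian pairs $(V_i,hV_i+\varepsilon_i)$ are i.i.d.\ and independent of $W$, with covariance
\[
\begin{pmatrix}\sigma_V^2&h\sigma_V^2\\ h\sigma_V^2&h^2\sigma_V^2+\sigma^2\end{pmatrix}
=mt^2\begin{pmatrix}1&1\\1&1\end{pmatrix}+\begin{pmatrix}\sigma_1^2&0\\0&\sigma_2^2\end{pmatrix}.
\]
This is also the covariance of each row of $(\xi_\emptyset+V_0,\xi_\emptyset+\varepsilon_0)$.

\medskip\noindent\textbf{Step 2:} if $|J|=m$, then $\PP_J$ belongs to the null.
Let $d$ have entries $t$ on $J$ and zero elsewhere. Then $d^\top\pi=0$ and $\|d\|_2^2=h\sigma_V^2\le M\rho_*/4$. Since $\xi_J=Wd$, the law $\PP_J$ is that of model \eqref{eq:model} with $\pi+d$ in place of $\pi$. By \eqref{eq:Sigma}, its parameter is
\[
\theta_0=\left(\beta_0,\ \ \gamma+h\pi+d,\ \ \Sigma+\begin{pmatrix}0&d^\top\\ d&0\end{pmatrix},\ \ \sigma_2\right).
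\]
Here $1+\|\pi+d\|_0\le\lfloor s/2\rfloor+m=s$ and $\sigma_2\le\sigma\le M_1$. By the second entry of \eqref{eq:rho}, the eigenvalues of $\Sigma$ move by at most $\|d\|_2\le(\zeta^{-1}-1)/M\le1-\zeta$, so they remain in $[M^{-1},M]$. By the third entry, the squared distance moved by $\bbeta$ is
\[
h^2(1+\|\pi\|_2^2)+h\sigma_V^2\le h(1+\Sigma_{11})\le2Mh\le(1-\zeta)^2M_2^2 ,
\]
so its norm remains at most $M_2$. Hence $\theta_0\in\Theta(s,\beta_0)$ and $\EE_J\psi\le\alpha$.

\medskip\noindent\textbf{Step 3:} replace the hidden confounders one at a time.
Let $|J|<m$ and $G=G_{m-|J|}$. The data generated under $\PP_J$ are a function of $W$, $T(G)$ and $G_1,\dots,G_{m-|J|-1}$. Substituting $T(W_{,j})$ for $T(G)$ in this function gives data with law $\PP_{J\cup\{j\}}$. Apply Lemma \ref{lem:swap} to $\psi$ composed with this function and averaged over $G_1,\dots,G_{m-|J|-1}$. With \eqref{eq:snr}, this gives
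\[
\sum_{j\notin J\cup\supp(\pi)}\bigl(\EE_{J\cup\{j\}}\psi-\EE_J\psi\bigr)^2\le p^{1/2-c}.
\]
The sum has at least $p-s\ge p/2$ terms, as $p\ge s^2\ge2s$. So for some $j\notin J\cup\supp(\pi)$,
\[
\EE_J\psi\le\EE_{J\cup\{j\}}\psi+2p^{-1/4-c/2}.
\]
Start from $J=\emptyset$ and add such an index $m\le p^c$ times. By Steps 1 and 2,
\[
\EE_\theta\psi\le\alpha+2mp^{-1/4-c/2}\le\alpha+2p^{-(1-2c)/4},
\]
which is \eqref{eq:finite}.

This bounds the left side of \eqref{eq:limit} by $\alpha$ along any subsequence with $p\to\infty$. Along a subsequence with $p$ bounded we have $h_n=O(1/n)$, and Theorem \ref{thm:two} gives the same bound. The constant test $\psi\equiv\alpha$ gives equality. \qed

\section{Proof of Theorem \ref{thm:two}}\label{app:two}

By \eqref{eq:norm}, $\theta_0=(\beta_0,\gamma,\Sigma,\sigma)$ lies in $\Theta(s,\beta_0)$. Conditioning on the design shows that the Kullback--Leibler divergence between $\PP_\theta$ and $\PP_{\theta_0}$ is
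\[
\mathrm{KL}=\frac{n(\beta-\beta_0)^2\Sigma_{11}}{2\sigma^2}\le\frac{nM(\beta-\beta_0)^2}{2\kappa^2}.
\]
Pinsker's inequality, $|\EE_\theta\psi-\EE_{\theta_0}\psi|\le\sqrt{\mathrm{KL}/2}$ \citep[Lemma 2.5]{Tsybakov}, completes the proof. \qed

\medskip
To see why a condition such as \eqref{eq:norm} is needed, take $\beta_0=-M_2$. The null then forces $\gamma=0$. By Chebyshev's inequality, rejecting when $|W_{,1}^\top(y-Z\beta_0)|>M_1\sqrt{n/\alpha}$ has level $\alpha$. Now let $h\asymp n^{-1/2}$ be positive, and take $\beta=\beta_0+h$, $\gamma=(\sqrt{M_2h},0,\dots,0)^\top$, $\Sigma=\II_p$ and $\sigma=M_1$. This point lies in $\Theta(s)$ once $h\le M_2$. There $W_{,1}^\top(y-Z\beta_0)$ has mean of order $n^{3/4}$ and variance $O(n)$, so the power tends to one.

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

We use the chi-squared tail bounds of \citet[Lemma 1]{LM}: for $x>0$,
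\begin{equation}\label{eq:LM}
\PP\bigl(\chi^2_k>k+2\sqrt{kx}+2x\bigr)\le e^{-x},\qquad \PP\bigl(\chi_k^2<k-2\sqrt{kx}\bigr)\le e^{-x}.
\end{equation}
Fix $\theta\in\widetilde\Theta(s)$, and put $v=V/\sigma_V$, $\hat v=\hat V/\sigma_V$ and $b=\beta\sigma_V/(3B)$. Since $y=\beta V+W(\gamma+\beta\pi)+\varepsilon$, we have $\beta^2\sigma_V^2\le\EE y_i^2\le B^2$. Thus $|b|\le1/3$.

\medskip\noindent\textbf{Step 1:} with probability at least $1-9e^{-\ell}\ge1-\alpha/2$,
\begin{gather}
\bigl|\|v\|_n^2-1\bigr|\le3\delta,\qquad \bigl|\|g\|_n^2-1\bigr|\le3\delta,\qquad \|y\|_n^2\le(1+3\delta)B^2,\label{eq:E1}\\
v\in K,\qquad g\in K,\label{eq:E2}\\
|\ip{a}{v-bg}|\le\tfrac32\,\delta\,\|a\|_n.\label{eq:E3}
\end{gather}

By \eqref{eq:LM} with $k=n$ and $x=\ell$, \eqref{eq:E1} fails with probability at most $5e^{-\ell}$.

Given $W$, each $n\|P_Jv\|_n^2$ with $|J|\le 2s$ is chi-squared with $k\le2s$ degrees of freedom, and there are at most $p^{2s}$ such sets $J$. For $x=2s\log p+\ell$,
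\[
k+2\sqrt{kx}+2x\le2k+3x\le12s\log p+3\ell\le n\delta .
\]
A union bound gives $\PP(v\notin K)\le e^{-\ell}$, and the same holds for $g$.

Finally, $a$ is a function of $(W,\varepsilon,g+bv)$. The Gaussian vectors $v-bg$ and $g+bv$ are uncorrelated, and jointly independent of $(W,\varepsilon)$. Hence \emph{$v-bg$ is independent of $a$}. Given $a$, the variable $\ip{a}{v-bg}$ is therefore centered normal with variance $(1+b^2)\|a\|_n^2/n$. As $\sqrt{2(1+b^2)\ell/n}\le3\delta/2$, \eqref{eq:E3} fails with probability at most $2e^{-\ell}$.

\medskip\noindent\textbf{Step 2:} on this event, $|\tilde\beta-\beta|\le c_n$.
The difference $v-\hat v=W(\hat\pi-\pi)/\sigma_V$ is spanned by at most $2s$ columns. Writing $D=\|v-\hat v\|_n$, we thus have $|\ip{x}{v-\hat v}|\le\sqrt\delta D$ for every $x\in K$. Since $\pi$ competes in the definition of $\hat\pi$, and $v\in K$,
\[
0\le\|v\|_n^2-\|\hat v\|_n^2=2\ip{v}{v-\hat v}-D^2\le2\sqrt\delta D-D^2\le\delta .
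\]
So $D\le2\sqrt\delta$. Using \eqref{eq:E1} and $a\in K$, we obtain
\[
\bigl|\|\hat v\|_n^2-1\bigr|\le4\delta,\qquad |\ip{a}{\hat v-v}|\le2\delta .
\]
Projection onto a closed convex set is $1$-Lipschitz, and it fixes $g\in K$. Hence $\|a-g\|_n\le\|y\|_n/(3B)$. By \eqref{eq:E1} and $3\delta\le0.06$,
\[
\|a\|_n\le\tfrac43\sqrt{1.06}<2,\qquad \ip{a}{g}\ge\|g\|_n^2-\|g\|_n\|a-g\|_n\ge0.94-\tfrac{1.06}{3}>\tfrac12 .
\]
Now rearrange \eqref{eq:est} as
\[
\frac{\sigma_V}{3B}(\tilde\beta-\beta)=\frac1{\|\hat v\|_n^2}\left\{\frac{\ip{a}{\hat v-v}+\ip{a}{v-bg}}{\ip{a}{g}}+b\bigl(1-\|\hat v\|_n^2\bigr)\right\}.
\]
By \eqref{eq:E3} and the bounds above, the right side is at most $\{2(2\delta+3\delta)+4\delta/3\}/0.92<13\delta$ in absolute value. Since $\sigma_V\ge M^{-1/2}$, this gives $|\tilde\beta-\beta|\le39B\sqrt M\delta\le c_n$.

\medskip\noindent\textbf{Step 3:} remove the randomization.
If the median $\hat\beta$ is farther than $c_n$ from $\beta$, then so is $\tilde\beta$ with conditional probability at least $1/2$ given the data. Therefore
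\[
\PP_\theta(|\hat\beta-\beta|>c_n)\le2\,\PP_\theta(|\tilde\beta-\beta|>c_n)\le\alpha .
\]
When $|\hat\beta-\beta|\le c_n$, the test $\psi_*$ accepts if $\beta=\beta_0$ and rejects if $|\beta-\beta_0|>2c_n$. \qed

\section{Comparison of constants}\label{app:const}

This appendix is not used in the proofs. It verifies that our statements include the constants of \citet{BFZ}.

\medskip\noindent\emph{Lower bounds.} Their $\rho$ is the minimum of eight quantities, among them
\[
\frac{1/2-c}{15(1+M\kappa^{-2})},\qquad \frac{2(\zeta^{-1}-1)^2}{M^3(2M+1)},\qquad \frac{\kappa^2(1-\zeta^2)^2M_2^2}{64\zeta^4MM_1^2},\qquad \frac{\kappa^2(1-\zeta^2)M_2^2}{4\zeta^2M_1^2M}.
\]
The first two are at most half of the first two entries of \eqref{eq:rho}. Half of the last entry is $R=(1-\zeta)^2M_2^2/M$. Recall that $\kappa<\zeta M_1$. If $\zeta\ge1/2$, the third quantity is at most $R(1+\zeta)^2/(64\zeta^2)\le R$. If $\zeta\le1/2$, the fourth is at most $M_2^2/(4M)\le R$. Hence $\rho\le\rho_*/2$. Their parametric constant is $\tau=\kappa\sqrt{M^{-1}\log(1+\alpha^2)}\le\tau_*/2$. So $c_0\ge\min\{\rho,\tau\}$ in Corollary \ref{cor}.

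\medskip\noindent\emph{Upper bound.} Their assumptions imply $n\ge5067\log(100/\alpha)$ and $n\ge4054\cdot1765\,s\log p$, so $\delta\le1/71+10^{-5}<1/50$. With $b_n=\lfloor n/4\rfloor$ and $\lambda=24M\sqrt{b_n^{-1}\log p}$, their threshold is a sum of positive terms that include
\[
20M\sqrt{b_n^{-1}M(4M_2^2M^3+M_1^2)\log(100/\alpha)}
\quad\text{and}\quad
3216M^3b_n^{-1}\lambda s\sqrt{n(\log p)(M_1^2+M_2^2)} .
\]
Since $b_n\le n/4$ and $B^2\le M(M_1^2+M_2^2)$, these are at least $40B\sqrt{M\ell/n}$ and $480B\sqrt M\,sn^{-1}\log p$, respectively. Their sum is therefore at least $40B\sqrt M\delta$.

\begin{thebibliography}{99}

\bibitem[Bellec and Zhang(2022)]{BZ}
Bellec, P.~C. and Zhang, C.-H. (2022). De-biasing the lasso with degrees-of-freedom adjustment. \emph{Bernoulli}, 28, 713--743.

\bibitem[Bradic et~al.(2019)]{BCNZ}
Bradic, J., Chernozhukov, V., Newey, W.~K. and Zhu, Y. (2019). Minimax semiparametric learning with approximate sparsity. arXiv:1912.12213.

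\bibitem[Bradic et~al.(2022)]{BFZ}
Bradic, J., Fan, J. and Zhu, Y. (2022). Testability of high-dimensional linear models with nonsparse structures. \emph{Ann. Statist.}, 50, 615--639. First posted on arXiv in 2018; we quote the arXiv text.

\bibitem[Cai and Guo(2017)]{CG}
Cai, T.~T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.}, 45, 615--646.

\bibitem[Ingster et~al.(2010)]{ITV}
Ingster, Y.~I., Tsybakov, A.~B. and Verzelen, N. (2010). Detection boundary in sparse regression. \emph{Electron. J. Stat.}, 4, 1476--1526.

\bibitem[Javanmard and Montanari(2014)]{JM}
Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.}, 15, 2869--2909.

\bibitem[Laurent and Massart(2000)]{LM}
Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.}, 28, 1302--1338.

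\bibitem[Lindeberg(1922)]{Lindeberg}
Lindeberg, J.~W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.}, 15, 211--225.

\bibitem[Liu et~al.(2023)]{LWW}
Liu, L., Wang, X. and Wang, Y. (2023). Root-$n$ consistent semiparametric learning with high-dimensional nuisance parameters under minimal sparsity. arXiv:2305.04174.

\bibitem[Lu(2026)]{Lu}
Lu, J. (2026). Optimal linear functional estimation for proportionally high-dimensional linear models. arXiv:2610.06875.

\bibitem[Oliveira et~al.(2024)]{OLT}
Oliveira, N.~L., Lei, J. and Tibshirani, R.~J. (2024). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. \emph{Electron. J. Stat.}, 18, 5405--5448.

\bibitem[Pearson(1904)]{Pearson}
Pearson, K. (1904). \emph{On the Theory of Contingency and Its Relation to Association and Normal Correlation}. Drapers' Company Research Memoirs, Biometric Series I.

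\bibitem[Rasines and Young(2023)]{RY}
Rasines, D.~G. and Young, G.~A. (2023). Splitting strategies for post-selection inference. \emph{Biometrika}, 110, 597--614.

\bibitem[Raskutti et~al.(2011)]{RWY}
Raskutti, G., Wainwright, M.~J. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. \emph{IEEE Trans. Inform. Theory}, 57, 6976--6994.

\bibitem[Tsybakov(2009)]{Tsybakov}
Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem[Verzelen and Arias-Castro(2017)]{VAC}
Verzelen, N. and Arias-Castro, E. (2017). Detection and feature selection in sparse mixture models. \emph{Ann. Statist.}, 45, 1920--1950.

\bibitem[Wang and Shah(2024)]{WS}
Wang, Y. and Shah, R.~D. (2024). Debiased inverse propensity score weighting for estimation of average treatment effects with high-dimensional confounders. \emph{Ann. Statist.}, 52. arXiv:2011.08661.

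\bibitem[Xie and Huang(2026)]{XH}
Xie, J. and Huang, D. (2026). Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360.

\bibitem[Ye(1998)]{Ye}
Ye, J. (1998). On measuring and correcting the effects of data mining and model selection. \emph{J. Amer. Statist. Assoc.}, 93, 120--131.

\bibitem[Zhang and Zhang(2014)]{ZZ}
Zhang, C.-H. and Zhang, S.~S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. Ser. B}, 76, 217--242.

\bibitem[Zhu and Bradic(2018)]{ZB}
Zhu, Y. and Bradic, J. (2018). Significance testing in non-sparse high-dimensional linear models. \emph{Electron. J. Stat.}, 12, 3312--3364.

\end{thebibliography}

\end{document}
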